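\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Spm}{\mathrm{Spm}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\I}{\mathbf{i}}

\begin{document}
\title{A short proof of the logarithmic extension theorem
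for overconvergent isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiho, generalizing a theorem of Kedlaya, proved that an overconvergent
isocrystal with $\Sigma$-unipotent monodromy along a simple normal crossing
divisor extends uniquely to a log convergent isocrystal with exponents in
$\Sigma$, provided that no difference of exponents is a non-zero integer or a
$p$-adic Liouville number. We give a short proof of this theorem in its full
generality. The three analytic propositions of the original proof, and the
theory of unipotent log-$\nabla$-modules on which they rest, are replaced by
two norm estimates and one lemma on a bounded operator, which is proved by
partial fractions.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discretely valued field $K$ of characteristic $0$ whose residue
field $k$ has characteristic $p>0$. Consider a smooth $k$-variety $\ol{X}$, a
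simple normal crossing divisor $Z=\bigcup_{a=1}^rZ_a$ on it, the associated log
structure $M$, and the complement $X=\ol{X}-Z$. Shiho \cite{shiho} gave a
criterion for an overconvergent isocrystal on $(X,\ol{X})/K$ to come from the
log convergent site of $(\ol{X},M)$. Our aim is to give a simpler proof of it.

We begin with the background. Over the complex numbers, a regular singular
connection has a unique logarithmic extension once representatives of its
exponents modulo $\Z$ have been chosen \cite[II 5.4]{deligne}. On a $p$-adic
annulus, the corresponding statement is the Fuchs theorem of Christol and
Mebkhout \cite{cmII}, which needs a non-Liouville hypothesis. For overconvergent
isocrystals in any dimension, Kedlaya \cite{kedlayaI} settled the case of
unipotent monodromy. The general result \cite[Theorem 3.16]{shiho} is as
follows. Let $\Sigma=\prod_a\Sigma_a\subseteq\Z_p^r$, and suppose that the
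difference of two elements of the same $\Sigma_a$ is never a non-zero integer or
a $p$-adic Liouville number. Then restriction is an equivalence from locally
free log convergent isocrystals with exponents in $\Sigma$ to overconvergent
isocrystals with $\Sigma$-unipotent monodromy. Moreover, the monodromy may be
tested at the generic points of $Z$ \cite[Proposition 3.12]{shiho}. We prove
both statements (Theorem \ref{main}).

The proofs of Kedlaya and Shiho rest on three propositions about relative
polyannuli: generization, overconvergent generization and a transfer theorem
\cite[2.4, 2.7, 2.12]{shiho} (see also \cite[Appendix A]{kedlayaIV}). Each is
proved by producing one non-zero eigenvector of $\pa=t\frac{d}{dt}$ as a limit,
building a subobject from it, and passing to the quotient. This induction needs
a good deal of preparation. One has to show that log-$\nabla$-modules with
exponents in $\Sigma$ form an abelian category, compare extension groups, prove
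that unipotence passes to subquotients, and extend subobjects across a divisor
\cite[1.9--1.18]{shiho}. The later versions of the theorem that we know of
\cite{diproietto}, \cite{kasaura}, \cite{liu} are modelled on these proofs, and
the relative Fuchs theorem of Wang \cite{wang} is deduced from Shiho's
generization.

Our proof produces all the generalized eigenvectors at once. For exponents
$\xi_1,\dots,\xi_m$, put
$$\chi(x)=\prod_{i=1}^m(x-\xi_i),\qquad
\Phi_l(x)=\prod_{i=1}^m\binom{x-\xi_i+l}{2l+1}.$$
Let $\pa$ be any bounded operator on a Banach space. We show that, if
$\Phi_l(\pa)v$ tends to zero geometrically, then $v=\sum_{n\in\Z}v_n$ with
$\chi(\pa-n)v_n=0$ (Lemma \ref{key}). Applied to the generators of a module,
this says that the kernel of $\chi(\pa)$ generates the module. The hypothesis is
only a norm estimate, and it is easy to check. On a disc it follows from the
Schwarz lemma. On an annulus it spreads from the generic point of the base by a
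three circles inequality. None of the preparatory results listed above is then
needed, and neither are polyannuli. The log structure of the base plays no part
in the analysis, so the two generization steps become one. We also need this
step only on a single circle $|t|=\rho$, along which we glue.

Several ingredients are taken from earlier work. Obtaining eigenvectors as
limits of polynomials in $\pa$ is the method of \cite[3.4.1]{kedlayaI} and
\cite[2.3]{shiho}. Interpolating between a good generic estimate and a crude
overconvergent one is the idea of \cite[3.5.2, 3.5.3]{kedlayaI}; compare the
descent of unipotence in \cite[5.4.1]{kedlayafin}. Proposition \ref{transfer} is
a form of the transfer theorem of Christol \cite{chr} and
Baldassarri--Chiarellotto \cite{bc}, and divisibility by powers of $t$ is used
for the same purpose in \cite[3.6.2]{kedlayaI} and \cite[2.12]{shiho}. The plan
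of extending across one component of $Z$ at a time, and the way charts are
compared, are also those of Kedlaya and Shiho. What we have not found elsewhere
is Lemma \ref{key} and the reduction of the theorem to it. Beyond basic rigid
geometry, the proof of Theorem \ref{main} quotes only the dictionary between
isocrystals and connections, which is quoted in \cite{shiho} as well. We do not
reprove the auxiliary results of \cite{shiho} on polyannuli, since the theorem
does not require them.

The paper has three sections. Section 1 contains the expansion lemma and the
relation between $\Sigma$-unipotence and the kernel of $\chi(\pa)$. Section 2
verifies the hypothesis of the lemma on discs and on circles. Section 3 recalls
the definitions concerning isocrystals and proves the main theorem.

\section*{Convention}

(1) \,\, $K$ and $k$ are as above, $O_K$ is the valuation ring of $K$, and
$|p|=1/p$. The usual absolute value of an integer $n$ is written $|n|_\infty$.
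The letters $\lam,\mu,\rho$ denote elements of $(0,1)\cap p^{\Q}$. For an
interval $I$, $A^1_K(I)$ is the disc or annulus $\{|t|\in I\}$. \\
(2) \,\, A sequence $(c_l)$ of non-negative real numbers is
\emph{subexponential} if $c_l=O(C^l)$ for every $C>1$. It \emph{decays
geometrically} if $c_l=O(\theta^l)$ for some $\theta<1$. For a sequence of
vectors, these words refer to the norms. \\
(3) \,\, We identify vector bundles on an affinoid space with finite projective
modules. A finite module over an affinoid algebra has a canonical Banach
topology, in which every submodule is closed \cite[3.7.2, 3.7.3]{bgr}. To put a
norm on a finite projective module and on all its base changes, we write it as a
direct summand of a free module and take the maximum of the norms of the
coordinates. \\
(4) \,\, A (log-)$\nabla$-module is a vector bundle with an integrable
(logarithmic) connection. A \emph{log isocrystal} is a locally free isocrystal
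on the log convergent site over $O_K$, as in \cite[\S 6]{kedlayaI}. Our
reference for overconvergent isocrystals is \cite{berthelot}.

\section{Eigenvector expansions and $\Sigma$-unipotence}

This section proves the expansion lemma and then explains how
$\Sigma$-unipotence is read off from generalized eigenvectors. We start with the
conditions on the exponents.

\begin{defn}[{cf. \cite[1.7, 1.8]{shiho}}]
An element $\alpha\in\Z_p$ is $p$-adically non-Liouville if the series
$\sum_{s\in\N,\,s\neq\beta}x^s/(\beta-s)$ has radius of convergence $1$ for
$\beta=\alpha$ and for $\beta=-\alpha$. A subset $\Sigma\subseteq\Z_p$ is
{\rm (NID)} if no difference of two of its elements is a non-zero integer. It is
{\rm (NLD)} if all these differences are $p$-adically non-Liouville.
\end{defn}

In Sections 1 and 2, $\Sigma$ is a non-empty subset of $\Z_p$ which is (NID) and
(NLD). A \emph{$\Sigma$-polynomial} is a product
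$\chi(x)=\prod_{i=1}^m(x-\xi_i)$ with $m\geq1$ and $\xi_i\in\Sigma$; repetitions
are allowed. By (NID), the polynomials $\chi(x-n)$, $n\in\Z$, are pairwise
coprime. By (NLD), the sequence
$$\delta_l:=\max\{|\xi_i-\xi_j+n|^{-1}\,:\,1\leq i,j\leq m,\
0<|n|_\infty\leq l\}\geq1$$
is subexponential. For $l\geq1$ we put
$$\Phi_l(x):=\prod_{i=1}^m\binom{x-\xi_i+l}{2l+1}
=\frac{1}{((2l+1)!)^m}\prod_{n=-l}^{l}\chi(x-n).$$
This polynomial maps $\Z_p$ into $\Z_p$. Hence Newton's interpolation formula
gives
\begin{equation}\label{newton}
\Phi_l(x+c)\in\sum_{j=0}^{m(2l+1)}\Z_p\binom{x}{j}\qquad(c\in\Z_p).
\end{equation}

\begin{lem}[expansion lemma]\label{key}
Let $\pa$ be a bounded operator on a $K$-Banach space $H$, and let $v\in H$. If
$\Phi_l(\pa)v$ decays geometrically, then $v$ lies in the closure of
$\sum_{n\in\Z}\Ker\chi(\pa-n)$.
\end{lem}

\begin{proof}
We give $K[x]$ the Gauss norm, which is multiplicative. First we show that there
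is a partial fraction decomposition
\begin{equation}\label{pf}
\frac{1}{\Phi_l(x)}=\sum_{n=-l}^{l}\frac{q_{l,n}(x)}{\chi(x-n)},\qquad
\deg q_{l,n}<m,\quad |q_{l,n}|\leq\delta_{2l}^{\,m-1}.
\end{equation}
The identity
$$\binom{y+l}{2l+1}^{-1}
=(2l+1)\sum_{n=-l}^{l}(-1)^{l-n}\binom{2l}{l+n}\frac{1}{y-n}$$
shows that $1/\Phi_l$ is a $\Z$-linear combination of products
$\prod_i(x-\xi_i-n_i)^{-1}$ with $|n_i|_\infty\leq l$. Whenever such a product
contains two factors with $n_i\neq n_j$, apply
$$\frac{1}{(x-b)(x-c)}=\frac{1}{b-c}\left(\frac{1}{x-b}-\frac{1}{x-c}\right),
\qquad b=\xi_i+n_i,\ \ c=\xi_j+n_j.$$
This lowers the number of factors by one, at the cost of a scalar of absolute
value at most $\delta_{2l}$. After at most $m-1$ rounds, all the $n_i$ left in
any one product are equal to some $n$, so its denominator divides $\chi(x-n)$.
This proves \eqref{pf}.

For $|n|_\infty\leq l$, consider the polynomials
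$e_{l,n}:=q_{l,n}\Phi_l/\chi(x-n)$. Their sum over $n$ is $1$. The polynomial
$e_{l,n}$ is divisible by $\chi(x-n')$ for $n'\neq n$, $|n'|_\infty\leq l$, and
therefore $e_{l,n}\equiv1$ modulo $\chi(x-n)$. The same congruences hold for
$e_{l+1,n}$. So $e_{l+1,n}-e_{l,n}=h_{l,n}\Phi_l$ for a polynomial $h_{l,n}$,
and dividing by $\Phi_l/\chi(x-n)$ gives
$$\chi(x-n)\,h_{l,n}
=q_{l+1,n}\,\frac{\chi(x-l-1)\,\chi(x+l+1)}{(2l+2)^m(2l+3)^m}-q_{l,n}.$$
Hence $\deg h_{l,n}<2m$ and $|h_{l,n}|\leq(2l+3)^{2m}\delta_{2l+2}^{\,m-1}$.

The degrees of $q_{l,n}$ and $h_{l,n}$ are bounded. So the operator norms of
$q_{l,n}(\pa)$ and $h_{l,n}(\pa)$ are subexponential in $l$, uniformly in $n$.
Put $v_{l,n}:=e_{l,n}(\pa)v$. There are then constants $C>0$ and $\theta<1$,
independent of $l$ and $n$, such that
$$v_{l+1,n}-v_{l,n}=h_{l,n}(\pa)\Phi_l(\pa)v\quad\text{and}\quad
\chi(\pa-n)v_{l,n}=q_{l,n}(\pa)\Phi_l(\pa)v$$
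both have norm at most $C\theta^l$. Thus $v_n:=\lim_l v_{l,n}$ exists, is killed
by $\chi(\pa-n)$, and satisfies $|v_n-v_{l,n}|\leq C\theta^l$. Since
$v=\sum_{n=-l}^lv_{l,n}$, we obtain $|v-\sum_{n=-l}^lv_n|\leq C\theta^l$.
\end{proof}

Next we introduce the modules to which the lemma will be applied. Let $Y=\Spm B$
be an affinoid space. A \emph{$\pa$-module} on $Y\times A^1_K(I)$ is a vector
bundle $E$ with an $\cO_Y$-linear operator $\pa$ satisfying the Leibniz rule for
$t\frac{d}{dt}$. If $I$ is closed, then $\pa$ is bounded, as one sees by
applying the Leibniz rule to a finite set of generators. We write $E^\chi$ for
the $B$-module of global sections of $E$ killed by $\chi(\pa)$, and $\nu$ for
the endomorphism of $E^\chi$ induced by $\pa$.

Conversely, let $W$ be a finite projective $B$-module with an endomorphism
$\nu$. We write $\cU_I(W)$ for the pull-back of $W$ to $Y\times A^1_K(I)$, with
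$\pa(\sum_nw_nt^n)=\sum_n(\nu+n)(w_n)t^n$. If $\chi(\nu)=0$, then $\chi(\nu+n)$
is invertible for $n\neq0$ by (NID), and so
\begin{equation}\label{kernel}
\cU_I(W)^\chi=W.
\end{equation}

\begin{defn}
A $\pa$-module $E$ on $Y\times A^1_K(I)$ is of type $\chi$ if $E^\chi$ is finite
projective over $B$ and the natural map $\cU_I(E^\chi)\lra E$ is an isomorphism.
\end{defn}

\begin{defn}[{cf. \cite[1.3]{shiho}}]
Suppose that $Y$ is smooth, and let $M_\xi$ be the module
$(\cO,d+\xi\,\dlog t)$ on $A^1_K(I)$. A log-$\nabla$-module on
$Y\times A^1_K(I)$ with poles only along $t=0$ is $\Sigma$-unipotent if it is a
successive extension of exterior tensor products $F\boxtimes M_\xi$, with $F$ a
$\nabla$-module on $Y$ and $\xi\in\Sigma$.
\end{defn}

The following two standard observations connect these notions.

\begin{lem}\label{nabla}
Let $Y$ be smooth, with a simple normal crossing divisor $D$. Let $E$ be a
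log-$\nabla$-module on $Y\times A^1_K(I)$, with poles along $D$ and $t=0$, whose
underlying $\pa$-module is of type $\chi$. Put $W=E^\chi$. \\
$(1)$ \,\, $W$ is a log-$\nabla$-module on $Y$, $\nu$ is horizontal, and the
connection of $E=\cU_I(W)$ is $\nabla_W+\nu\,\dlog t$. The same formula makes
$\cU_J(W)$ a log-$\nabla$-module for any interval $J$. \\
$(2)$ \,\, If $D$ is empty, then $E$ is $\Sigma$-unipotent.
\end{lem}

\begin{proof}
By integrability, the logarithmic vector fields of $Y$ act on $E$ by operators
commuting with $\pa$. They therefore preserve $W$, which gives (1). For (2),
filter $W$ by the kernels of $\prod_{i\leq j}(\nu-\xi_i)$, $0\leq j\leq m$. The
graded pieces are coherent modules with connection on $Y$, so they are locally
free \cite[2.2.3]{berthelot}, and $\nu$ acts on the $j$-th piece as $\xi_j$.
\end{proof}

\begin{lem}\label{field}
Let $L$ be a complete valued extension of $K$, and let $E$ be a
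$\Sigma$-unipotent $\nabla$-module on $A^1_L[\lam,1)$. Then the restriction of
$E$ to $A^1_L(\lam,1)$ is of type $\chi$ for some $\Sigma$-polynomial $\chi$.
\end{lem}

\begin{proof}
We may assume $E\neq0$. The annulus is quasi-Stein, so $E$ has a basis
$e_1,\dots,e_m$ in which $\pa$ is triangular, with diagonal entries
$\xi_1,\dots,\xi_m\in\Sigma$. Put $\chi=\prod_i(x-\xi_i)$. Suppose that the
$L$-span $W'$ of $e_1,\dots,e_{j-1}$ is stable under $\pa$. Put $\nu=\pa|_{W'}$
and write $(\pa-\xi_j)e_j=\sum_nw_nt^n$ with $w_n\in W'$. For $n\neq0$, Cramer's
rule shows that $\nu+n-\xi_j$ has an inverse of norm
$O(\delta_{|n|_\infty}^{\,m})$. Hence
$$e'_j:=e_j-\sum_{n\neq0}(\nu+n-\xi_j)^{-1}(w_n)\,t^n$$
converges on $A^1_L(\lam,1)$, and $(\pa-\xi_j)e'_j=w_0\in W'$. Replace $e_j$ by
$e'_j$ and continue. We end with a basis whose $L$-span is stable under $\pa$
and killed by $\chi(\pa)$, and we conclude by \eqref{kernel}.
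\end{proof}

\section{Transfer and generization}

In this section we check the hypothesis of Lemma \ref{key} in the two situations
needed for the main theorem. The first is that of a disc. For an affinoid
algebra $B$, let $B[[t]]_0$ be the ring of power series with bounded
coefficients. It carries the norms $|\sum_nb_nt^n|_1=\sup_n|b_n|$ and
$|\sum_nb_nt^n|_\rho=\sup_n|b_n|\rho^n$.

\begin{prop}[transfer]\label{transfer}
Let $F$ be a finite projective $B[[t]]_0$-module with a $B$-linear operator
$\pa$ satisfying the Leibniz rule for $t\frac{d}{dt}$. Let $\chi$ be a
$\Sigma$-polynomial with $\chi(\pa)F\subseteq tF$. Suppose that $F$ is generated
by elements $v$ for which $|\binom{\pa}{n}v|_1$ is subexponential in $n$. Then
the induced $\pa$-module on $\Spm B\times A^1_K[0,1)$ is of type $\chi$.
\end{prop}

\begin{proof}
Fix $\rho$. Let $R$ be the ring of functions on $\Spm B\times A^1_K[0,\rho]$,
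and put $E=F\otimes R$ and $W_\rho=E^\chi$. Note that $E/tE=F/tF$. Since
$\chi(\pa-j)\,t^j=t^j\chi(\pa)$, we have
\begin{equation}\label{order}
\chi(\pa-j)\,t^jF\subseteq t^{j+1}F,\qquad
\chi(\pa-j)\,t^jE\subseteq t^{j+1}E\qquad(j\geq0).
\end{equation}
In particular $\Phi_l(\pa)F\subseteq t^{l+1}F$. For a generator $v$ as in the
statement, $|\Phi_l(\pa)v|_1$ is subexponential by \eqref{newton}. Therefore
$$|\Phi_l(\pa)v|_\rho\leq\rho^{\,l+1}|\Phi_l(\pa)v|_1$$
decays geometrically.

Let $u\in E$ be a non-zero element killed by $\chi(\pa-n)$, and let $j$ be its
$t$-adic order. The class of $u$ in $t^jE/t^{j+1}E$ is killed by $\chi(\pa-n)$
and, by \eqref{order}, also by $\chi(\pa-j)$. So $j=n$ by (NID). It follows that
$\Ker\chi(\pa-n)$ is $t^nW_\rho$ for $n\geq0$ and is zero for $n<0$, and that
$W_\rho\lra E/tE$ is injective.

By Lemma \ref{key}, the closed submodule $RW_\rho$ contains the generators $v$,
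so it equals $E$. Hence $W_\rho\cong F/tF$, which is finite projective over $B$.
The map $W_\rho\otimes_BR\lra E$ is a split surjection which is bijective modulo
$t$. Its kernel is therefore divisible by every power of $t$, and so is zero.
Finally, the isomorphisms $W_\rho\cong F/tF$ are compatible with restriction to
smaller discs, so we may let $\rho$ tend to $1$.
\end{proof}

For the second situation, let $Q$ be a connected smooth affine $p$-adic formal
scheme over $O_K$, and put $B=\cO(Q_K)$. The supremum norm $|\cdot|$ of $B$ is
the norm defined by the lattice $\cO(Q)$, and it is multiplicative. Let $L$ be a
complete valued field containing $B$ isometrically. Fix $g\in B$ with $|g|=1$,
and put
$$Y_\lam=\Spm B_\lam:=\{x\in Q_K\,:\,|g(x)|\geq\lam\}.$$
The elements of $B_\lam$ are the sums $f=\sum_{j\geq0}b_jg^{-j}$ with $b_j\in B$
and $|b_j|\lam^{-j}\to0$. We give $B_\lam$ the residue norm $\|f\|_\lam$, which
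is the infimum of $\max_j|b_j|\lam^{-j}$ over all such expressions. The same
sums converge in $L$. This defines a map $B_\lam\lra L$, and we write $|f|_L$
for the absolute value of the image of $f$. The next lemma is a three circles
inequality (cf. \cite[3.5.2]{kedlayaI}).

\begin{lem}\label{circles}
The map $B_\lam\lra L$ is injective. For $f\in B_\lam$, $\mu\in[\lam,1)$ and
$N\in\N$, we have
$$\|f\|_\mu\leq\mu^{-N}\max\bigl(|f|_L,\ \lam^N\|f\|_\lam\bigr).$$
\end{lem}

\begin{proof}
Take an expression $f=\sum_jb_jg^{-j}$ and put
$\varepsilon_N=\max_{j>N}|b_j|\lam^{-j}$. Write $f=bg^{-N}+f'$, with $b\in B$
and $f'=\sum_{j>N}b_jg^{-j}$. Then $\|f'\|_\mu\leq(\lam/\mu)^N\varepsilon_N$ and
$|b|=|f-f'|_L\leq\max(|f|_L,\lam^N\varepsilon_N)$. Hence
$$\|f\|_\mu\leq\mu^{-N}\max(|f|_L,\lam^N\varepsilon_N).$$
Taking the infimum over all expressions gives the inequality. If $|f|_L=0$,
taking $\mu=\lam$ and $N\to\infty$ gives $f=0$.
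\end{proof}

\begin{prop}[generization]\label{gen}
Let $E$ be a $\pa$-module on $Y_\lam\times A^1_K[\lam,1)$ whose pull-back $E_L$
to $A^1_L[\lam,1)$ is $\Sigma$-unipotent, and let $\rho\in(\lam,1)$. Then there
are $\mu\in[\lam,1)$ and a $\Sigma$-polynomial $\chi$ such that the restriction
of $E$ to $Y_\mu\times A^1_K[\rho,\rho]$ is of type $\chi$.
\end{prop}

\begin{proof}
By Lemma \ref{field}, $E_L=\cU_{(\lam,1)}(W_L)$ on $A^1_L(\lam,1)$, where the
endomorphism $\nu$ of $W_L$ is killed by a $\Sigma$-polynomial $\chi$, say of
degree $m$.

First we note that $\sup_{n\in\Z}|\Phi_l(\nu+n)|=O(l^m)$. Indeed, on a
generalized eigenspace we have $\nu=\xi+\epsilon$ with $\xi\in\Z_p$ and
$\epsilon^m=0$. For $j\geq1$ the operator
$\binom{\epsilon}{j}=\pm\frac{\epsilon}{j}\prod_{0<i<j}(1-\frac{\epsilon}{i})$
has norm $O(j^m)$, and we apply \eqref{newton} with $c=\xi+n$.

Next we prove the decay. Choose $\lam<\rho_1<\rho<\rho_2<1$, and let $v$ be a
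section of $E$ on $Y_\lam\times A^1_K[\rho_1,\rho_2]$. We extend $|\cdot|_L$,
$\|\cdot\|_\lam$ and $\|\cdot\|_\mu$ to Laurent series as Gauss norms of radius
$\rho$, and then to sections of $E$ as in Convention (3). Over $L$, write
$v=\sum_nw_nt^n$ with $w_n\in W_L$. Then
$|w_n|\rho^n=O(\theta_0^{|n|_\infty})$, where
$\theta_0=\max(\rho_1/\rho,\rho/\rho_2)<1$. Since $\Phi_l(\nu+n)=0$ for
$|n|_\infty\leq l$, we have
$$\Phi_l(\pa)v=\sum_{|n|_\infty>l}\Phi_l(\nu+n)(w_n)\,t^n.$$
Fixing $\theta\in(\theta_0,1)$, we get $|\Phi_l(\pa)v|_L=O(\theta^l)$. On the
other hand, $\pa$ is bounded on $Y_\lam\times A^1_K[\rho,\rho]$ and
$|n!|\geq p^{-n}$. So $\|\Phi_l(\pa)v\|_\lam=O(C^l)$ for some $C$ independent of
$v$. Choose an integer $s\geq1$ with $\lam^sC\leq\theta$, and then
$\mu\in[\lam,1)$ with $\mu^s>\theta$. Apply Lemma \ref{circles}, with $N=sl$, to
each Laurent coefficient of each coordinate. We find that
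$$\|\Phi_l(\pa)v\|_\mu=O\bigl((\theta/\mu^s)^l\bigr)$$
decays geometrically.

Now let $R$ and $E'$ be the sections of $\cO$ and $E$ on
$Y_\mu\times A^1_K[\rho,\rho]$, and put $W=(E')^\chi$. The kernel of
$\chi(\pa-n)$ on $E'$ is $t^nW$, and the sections $v$ above generate $E'$. Since
$RW$ is closed in $E'$, Lemma \ref{key} shows that
$$W\otimes_{B_\mu}R\lra E'$$
is surjective.

To see that it is injective, note that $W$ embeds in $W_L$, by Lemma
\ref{circles} and \eqref{kernel}. Let $u=\sum_ie_i\otimes f_i$ be in the kernel,
with $f_i=\sum_nf_{i,n}t^n$. The coefficient of $t^n$ in the image of $u$ in
$\cU_{[\rho,\rho]}(W_L)$ is $\sum_if_{i,n}e_i$. So this element of
$W_0:=\sum_iB_\mu e_i\subseteq W$ is zero for every $n$. In the finite
$R$-module $W_0\otimes_{B_\mu}R$, the series
$\sum_n(\sum_if_{i,n}e_i)\otimes t^n$ converges to $\sum_ie_i\otimes f_i$. Hence
$u=0$.

Thus $W\otimes_{B_\mu}R\cong E'$. As $R$ is faithfully flat over $B_\mu$, the
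module $W$ is finite projective.
\end{proof}

\section{Logarithmic extension of isocrystals}

Let $\ol{X}$ be a smooth separated $k$-scheme of finite type, and let $Z$ be a
simple normal crossing divisor on it with irreducible components
$Z_1,\dots,Z_r$. Let $M$ be the associated log structure and $X=\ol{X}-Z$.
Working on each connected component, we assume that $\ol{X}$ is connected. Fix
$\Sigma=\prod_{a=1}^r\Sigma_a\subseteq\Z_p^r$ with every $\Sigma_a$ (NID) and
(NLD). We assume that the $\Sigma_a$ are non-empty, since otherwise both
categories in Theorem \ref{main} are zero. We first fix the local setting.

\begin{defn}
A chart is a smooth affine $p$-adic formal scheme $P$ over $O_K$ whose special
fibre is an open subscheme $\ol{U}$ of $\ol{X}$, together with
$t_1,\dots,t_r\in\cO(P)$ whose zero loci $Q_1,\dots,Q_r$ lift the
$Z_a\cap\ol{U}$ and form a relative simple normal crossing divisor. We put
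$U=X\cap\ol{U}$, and say that the chart meets $Z_a$ if $Q_a\neq\emptyset$.

A tubular chart is a chart together with, for each non-empty $Q_a$, an
$O_K$-algebra isomorphism from the $t_a$-adic completion of $\cO(P)$ to
$\cO(Q_a)[[t]]$. This isomorphism is required to send $t_a$ to $t$, to be the
identity modulo $t$, and to send $t_b$ to $t_b|_{Q_a}$ whenever $b\neq a$ and
$Q_b\neq\emptyset$.
\end{defn}

Charts are the charted standard small frames of \cite[3.3]{shiho}. On a tubular
chart we have identifications
$$\{x\in P_K:|t_a(x)|<1\}=Q_{a,K}\times A^1_K[0,1),$$
whose choice is left implicit in \cite{shiho}. A chart meeting only one $Z_a$
can be made tubular, because $Q_a$ is smooth. Tubular charts cover $\ol{X}$:
lift \'etale coordinates adapted to $Z$, and take the unique isomorphisms
compatible with the coordinates. An affine open part of a tubular chart is again
a tubular chart. For $0\leq a\leq r$ we put
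$$V_{a,\lam}:=\{x\in P_K\,:\,|(t_{a+1}\cdots t_r)(x)|\geq\lam\}.$$
Thus $V_{0,\lam}\subseteq\dots\subseteq V_{r,\lam}=P_K$, and the $V_{0,\lam}$
are cofinal among the strict neighborhoods of the tube $]U[$.

We use the following dictionary, which involves neither exponents nor monodromy.
Both kinds of isocrystals, and their morphisms, glue for the Zariski topology of
$\ol{X}$. Their realizations are functorial in the log formal scheme $P$, and
the following hold on every chart.

\begin{itemize}
\item[(A)] (\cite[2.2.13, \S2.3]{berthelot}, \cite[2.5.6]{kedlayaI}.)
Realization is a fully faithful functor from overconvergent isocrystals on
$(U,\ol{U})/K$ to $\nabla$-modules on $V_{0,\lam}$, taken up to increasing
$\lam$. Suppose that $x_1,\dots,x_d$ are \'etale coordinates on $P$, and put
$D^{[\I]}=\prod_j\frac{1}{i_j!}(\pa/\pa x_j)^{i_j}$ for $\I\in\N^d$. Then for
every section $v$ of a realization, the norm of $D^{[\I]}v$ on $]U[$ is
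subexponential in $|\I|=\sum_ji_j$.
\item[(B)] (\cite[6.4.1]{kedlayaI}.) Realization is an equivalence from log
isocrystals on $(\ol{U},M)$ to those log-$\nabla$-modules on $P_K$, with poles
along $t_1\cdots t_r=0$, whose restriction to some $V_{0,\lam}$ realizes an
overconvergent isocrystal. This restriction describes the functor $j^\dagger$
from log isocrystals to overconvergent isocrystals.
\end{itemize}

\begin{defn}[{cf. \cite[3.7]{shiho}}]
A log-$\nabla$-module on $P_K$ has exponents in $\Sigma$ if its residue along
each $Q_{a,K}$ is killed by a $\Sigma_a$-polynomial. A log isocrystal on
$(\ol{X},M)$ has exponents in $\Sigma$ if this holds for its realizations on
some family of charts covering $\ol{X}$.
\end{defn}

\begin{lem}[{cf. \cite[3.8]{shiho}}]\label{indep}
If a log isocrystal has exponents in $\Sigma$, then so does its realization on
every chart.
\end{lem}

\begin{proof}
Let $P$ and $P'$ be charts meeting $Z_a$. We show that the same polynomials kill
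the two residues along $Z_a$. The residue does not change when $t_a$ is
multiplied by a unit. The set of polynomials killing it does not change when the
chart is shrunk around the generic point of $Z_a$, since restriction of
functions on $Q_a$ is injective. So we may assume that $P$ and $P'$ have the
same special fibre, which meets no other component of $Z$, and that $t_a$ and
$t'_a$ define smooth maps to $\widehat{\mathbb{A}}^1_{O_K}$ with the same
reduction. By uniqueness of smooth affine liftings, there is an isomorphism
$P\cong P'$ over $\widehat{\mathbb{A}}^1_{O_K}$ lifting the identity. It
identifies the two realizations, and hence their residues.
\end{proof}

Proposition \ref{transfer} applies to log isocrystals as follows.

\begin{prop}\label{disc}
Let $E$ be the realization of a log isocrystal on a tubular chart meeting $Z_a$,
and let $\chi$ be a $\Sigma_a$-polynomial killing its residue along $Q_{a,K}$.
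Then the restriction of $E$ to $Q_{a,K}\times A^1_K[0,1)$ is of type $\chi$.
\end{prop}

\begin{proof}
Put $B=\cO(Q_{a,K})$, so that $\cO(Q_a)[[t]]\otimes K=B[[t]]_0$, and let
$F=E\otimes_{\cO(P_K)}B[[t]]_0$. The operator $\pa$ induces the residue on
$F/tF$. By Proposition \ref{transfer}, it suffices to show that
$|\binom{\pa}{n}v|_1$ is subexponential for $v\in\Gamma(P_K,E)$.

This norm does not change when we shrink $P$ around the generic point of $Z_a$.
So we may assume that $P$ meets only $Z_a$ and has \'etale coordinates
$x_1,\dots,x_d$. Let $x_j(t)$ be the image of $x_j$ in $\cO(Q_a)[[t]]$. The
chain rule gives
$$\binom{\pa}{n}v=\frac{t^n}{n!}\Bigl(\frac{d}{dt}\Bigr)^nv
=\sum_{|\I|\leq n}c_{n,\I}\;t_a^nD^{[\I]}v,$$
where $c_{n,\I}\in\cO(Q_a)[[t]]$ is the coefficient of $T^n$ in
$\prod_j(x_j(t+T)-x_j(t))^{i_j}$. In particular $|c_{n,\I}|_1\leq1$. Each
$t_a^nD^{[\I]}v$ is a section of $E$ on all of $P_K$. Its norm there equals the
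norm of $D^{[\I]}v$ on $]U[$, because $U$ is dense in $\ol{U}$. The required
bound now follows from (A).
\end{proof}

Next we recall the conditions on the monodromy. Let $E$ be a $\nabla$-module on
$V_{0,\lam}$ for a tubular chart meeting $Z_a$. Let $L$ be a complete valued
field containing $\cO(Q_{a,K})$ isometrically. The map $\cO(Q_{a,K})\lra L$
extends to the affinoid subdomain $Y^\circ$ of $Q_{a,K}$ on which $|t_b|=1$ for
all $b\neq a$, and $Y^\circ\times A^1_K[\lam,1)$ is contained in $V_{0,\lam}$.
So $E$ can be pulled back to $A^1_L[\lam,1)$. We call $E$ \emph{generically
$\Sigma_a$-unipotent along $Q_a$} if this pull-back is $\Sigma_a$-unipotent for
some such $L$ and for $\lam$ close to $1$.

\begin{defn}[{cf. \cite[3.9, 3.11]{shiho}}]\label{monodromy}
Let $\cE$ be an overconvergent isocrystal on $(X,\ol{X})/K$. \\
$(1)$ \,\, $\cE$ has $\Sigma$-unipotent monodromy if $\ol{X}-Z_{\sing}$ is
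covered by tubular charts, each meeting at most one component of $Z$, such that
on each of them which meets $Z_a$ the realization of $\cE$ is
$\Sigma_a$-unipotent on $Q_{a,K}\times A^1_K[\lam,1)$ for some $\lam$. \\
$(2)$ \,\, $\cE$ has $\Sigma$-unipotent generic monodromy if, for each $a$,
there is a tubular chart meeting $Z_a$ and no other component, on which the
realization of $\cE$ is generically $\Sigma_a$-unipotent along $Q_a$.
\end{defn}

Clearly (1) implies (2). We can now state the main theorem.

\begin{thm}[{Shiho \cite[3.12, 3.16]{shiho}}]\label{main}
Let $X$, $\ol{X}$, $M$ and $\Sigma$ be as above. Then restriction defines an
equivalence of categories
$$
j^{\dagger}:\left(
\begin{aligned}
&\text{{\rm locally free isocrystals}}\\
&\text{{\rm on $((\ol{X},M)/O_K)_{\conv}$}}\\
&\text{{\rm with exponents in $\Sigma$}}
\end{aligned}\right)\lra\left(
\begin{aligned}
&\text{{\rm overconvergent isocrystals}}\\
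&\text{{\rm on $(X,\ol{X})/K$ with}}\\
&\text{{\rm $\Sigma$-unipotent monodromy}}
\end{aligned}\right).
$$
Moreover, every overconvergent isocrystal with $\Sigma$-unipotent generic
monodromy has $\Sigma$-unipotent monodromy.
\end{thm}

As in \cite{shiho}, this gives an analogue of Deligne's canonical extension when
it is combined with the $p$-adic Fuchs theorem (\cite[6.2-6]{cmII},
\cite[12.1]{cmsurvey}). That theorem concerns a $\nabla$-module on an open
annulus over $L$ which satisfies the Robba condition and whose exponent has
non-Liouville differences. It says that such a module is a successive extension
of modules $M_\xi$, where the classes of the $\xi$ in $\Z_p/\Z$ are the entries
of the exponent. We use it only for the next corollary.

\begin{cor}[{\cite[3.18]{shiho}}]
Let $\cE$ be a non-zero overconvergent isocrystal on $(X,\ol{X})/K$. Suppose
that, for each $a$, there are a chart and a field $L$ as in Definition
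\ref{monodromy} $(2)$ such that the induced $\nabla$-module on $A^1_L[\lam,1)$
satisfies the Robba condition and has an exponent with non-Liouville
differences. Let $\Sigma_a\subseteq\Z_p$ consist of one representative of each
class in $\Z_p/\Z$ occurring in this exponent. Then $\cE$ extends, uniquely up
to unique isomorphism, to a log isocrystal with exponents in $\prod_a\Sigma_a$.
\end{cor}

\begin{proof}
Each $\Sigma_a$ is (NID) and (NLD), and $M_\xi\cong M_{\xi+1}$ on an annulus. So
the Fuchs theorem shows that $\cE$ has $\prod_a\Sigma_a$-unipotent generic
monodromy, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first describe the covering used to cross one component of $Z$. On a tubular
chart meeting $Z_a$, put $Y_{a,\mu}=V_{a,\mu}\cap Q_{a,K}$. This is the space
$Y_\mu$ of Section 2 for $Q=Q_a$ and $g=(t_{a+1}\cdots t_r)|_{Q_a}$. We have a
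covering by two affinoid subdomains
\begin{equation}\label{cover}
V_{a,\mu}=\{x\in V_{a,\mu}\,:\,|t_a(x)|\geq\rho\}\ \cup\
\bigl(Y_{a,\mu}\times A^1_K[0,\rho]\bigr),
\end{equation}
whose intersection is $Y_{a,\mu}\times A^1_K[\rho,\rho]$. The first member
contains $V_{a-1,\max(\mu,\rho)}$ and is contained in $V_{a-1,\mu\rho}$. If the
chart does not meet $Z_a$, then $V_{a,\mu}=V_{a-1,\mu}$, and the $a$-th step of
the inductions below is empty.

\medskip\noindent
{\bf Step 1.} \emph{The functor is well defined.}
Take a log isocrystal with exponents in $\Sigma$, and any tubular chart meeting
only $Z_a$. By Lemma \ref{indep}, Proposition \ref{disc} and Lemma
\ref{nabla} (2), the realization is $\Sigma_a$-unipotent on
$Q_{a,K}\times A^1_K[0,1)$, and hence on $Q_{a,K}\times A^1_K[\lam,1)$.

\medskip\noindent
{\bf Step 2.} \emph{The functor is fully faithful.}
The assertion is local, so we work on a tubular chart. Let $E$ and $E'$ realize
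two log isocrystals with exponents in $\Sigma$. We must show that a horizontal
map $\varphi:E\lra E'$ given on $V_{0,\lam}$, for $\lam$ close to $1$, extends
uniquely to $P_K$. Uniqueness holds because $\cO(P_K)\lra\cO(V_{0,\lam})$ is
injective.

For existence, suppose by induction on $a$ that $\varphi$ has been extended
horizontally to $V_{a-1,\lam^2}$ for some $\lam$. Choose a $\Sigma_a$-polynomial
$\chi$ killing the residues of both $E$ and $E'$ along $Q_{a,K}$. By Proposition
\ref{disc}, on $Y_{a,\lam}\times A^1_K[0,\lam]$ we have $E=\cU_{[0,\lam]}(W)$
and $E'=\cU_{[0,\lam]}(W')$, with $\chi(\nu)=0$ on $W$ and $W'$. On
$Y_{a,\lam}\times A^1_K[\lam,\lam]$ the map $\varphi$ commutes with $\pa$, so it
sends $W$ into $W'$ by \eqref{kernel}. It therefore extends to
$Y_{a,\lam}\times A^1_K[0,\lam]$. The extension is horizontal, because
restriction from the disc to the circle is injective. By \eqref{cover} with
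$\mu=\rho=\lam$, we obtain an extension to $V_{a,\lam}$.

\medskip\noindent
{\bf Step 3.} \emph{Let $E$ realize an overconvergent isocrystal $\cE$ on a
tubular chart. If $E$ is generically $\Sigma_a$-unipotent along every non-empty
$Q_a$, then $\cE$ extends to a log isocrystal on $(\ol{U},M)$ with exponents in
$\Sigma$.}

Put $E_0=E$. We construct log-$\nabla$-modules $E_a$ on $V_{a,\lam}$ which agree
with $E_{a-1}$ on $V_{a-1,\lam}$, for $\lam$ close to $1$. Suppose that
$E_{a-1}$ has been constructed. For $\lam$ close to $1$, it is defined on
$V_{a-1,\lam^2}$, and hence on $Y_{a,\lam}\times A^1_K[\lam,1)$. Its pull-back
to $A^1_L[\lam,1)$ is that of $E$, so it is $\Sigma_a$-unipotent for a suitable
$L$. Fix $\rho\in(\lam,1)$. By Proposition \ref{gen}, there are
$\mu\in[\lam,1)$ and a $\Sigma_a$-polynomial $\chi_a$ such that
$$E_{a-1}=\cU_{[\rho,\rho]}(W)\ \text{ on }\
Y_{a,\mu}\times A^1_K[\rho,\rho],\qquad\chi_a(\nu)=0.$$
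By Lemma \ref{nabla} (1), $\cU_{[0,\rho]}(W)$ is a log-$\nabla$-module on
$Y_{a,\mu}\times A^1_K[0,\rho]$ which agrees with $E_{a-1}$ on the circle.
Gluing the two by \eqref{cover} gives $E_a$ on $V_{a,\mu}$. Its residue along
$Y_{a,\mu}$ is $\nu$.

The last module $E_r$ is defined on $P_K$. Its residue along $Q_{a,K}$ is killed
by $\chi_a$ on $Y_{a,\lam}$ for $\lam$ close to $1$. Since
$\cO(Q_{a,K})\lra\cO(Y_{a,\lam})$ is injective, it is killed by $\chi_a$
everywhere. By (A) and (B), $E_r$ realizes the required extension.

\medskip\noindent
{\bf Step 4.} \emph{An overconvergent isocrystal $\cE$ with $\Sigma$-unipotent
generic monodromy extends to a log isocrystal on $(\ol{X},M)$ with exponents in
$\Sigma$.}

For each $a$, let $\ol{U}_a$ be the special fibre of the chart given by
Definition \ref{monodromy} (2). By Step 3, $\cE$ extends to a log isocrystal
$\wt{\cE}_a$ on $(\ol{U}_a,M)$ with exponents in $\Sigma$.

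Now let $P$ be any tubular chart, and suppose that it meets $Z_a$. Let
$P'\subseteq P$ be the open part with special fibre $\ol{U}\cap\ol{U}_a$. It is
a tubular chart which meets $Z_a$ and no other component. By Step 1 applied to
$\wt{\cE}_a$ and $P'$, the realization of $\cE$ is $\Sigma_a$-unipotent on
$Q'_{a,K}\times A^1_K[\lam,1)$, where $Q'_a=Q_a\cap P'$. Taking for $L$ the
completed fraction field of $\cO(Q'_{a,K})$, we see that the realization of
$\cE$ on $P$ is generically $\Sigma_a$-unipotent along $Q_a$.

So Step 3 gives an extension of $\cE$ over every tubular chart. By Step 2,
applied on the overlaps, these extensions glue.

\medskip
Steps 1, 2 and 4 give the equivalence of categories, and Steps 4 and 1 give the
last assertion of the theorem.
\end{proof}

\end{document}
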